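\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

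\begin{document}

\title{Pairs of primes and the genus zero property for Fricke Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Carnahan's theorem that the character of a finite order element, in a q-compatible action on a Fricke Lie algebra, is a congruence Hauptmodul or of trigonometric type. We use neither the Cummins--Gannon theorem nor its extension to Hecke-monic functions. Instead, Hecke correspondences at two primes of comparable size force each local symmetry of the character to satisfy a first order differential equation, whose solutions are M\"obius transformations. A second comparison of two primes gives the congruence property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conway and Norton \cite{CN79} predicted that the graded characters of a natural representation of the Monster are Hauptmoduln. Borcherds \cite{B92} proved this by deriving recursions for the characters from the Monster Lie algebra, and then comparing a few initial coefficients with those of known functions. Carnahan \cite{C17} isolated the features of this Lie algebra that are responsible for genus zero. He defined Fricke Lie algebras $\fg = \bigoplus \fg_{m,n}$ and level $N$ q-compatible actions on them, a framework that includes the actions attached to Fricke elements in Generalized Moonshine. His main result \cite[Theorem 5.6]{C17} says that for any element $h$ of finite order in such an action, the series $\sum_n \Tr(h|\fg_{1,n})q^{n/N}$ is either a Hauptmodul, or equal to $aq^{-1/N} + cq^{1/N}$ with $a$ a root of unity and $c$ zero or a root of unity. The purpose of this paper is to give a simpler proof.

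The existing proof has a short algebraic half and a long analytic half. In the first, Jurisich's free subalgebra \cite{J98} is used, as in \cite{JLW95}, to show that the character is Hecke-monic. The second is an appeal to \cite[Theorem 4.6]{C10}, which is proved by adapting Kozlov's work on modular equations \cite{K94} and the thirty-page paper of Cummins and Gannon \cite{CG97}. As Gannon explains in \cite[Section 3]{G05}, the hard part of \cite{CG97} is to show that a locally defined symmetry of the function extends to an automorphism of the upper half-plane $\fH$. Related results under weaker hypotheses are due to Kozlov \cite{K99} and Cummins \cite{Cu02}, the latter being the closest in statement to our Theorem \ref{thm:dichotomy}. The Cummins--Gannon theorem remains the standard tool, for instance in \cite{CS26}. Popov and Rastelli \cite{PR26} report a formalized genus zero proof for replicable families, which they describe as being in the spirit of \cite{CG97}; we have not examined its details.

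Our main point is that no continuation argument is needed, because a local symmetry can be computed. Suppose that $f$ is the normalized character, that $f(\phi(\tau)) = f(\tau)$ on a small disc, and that $\phi$ is not an integer translation. Applying the Hecke correspondence at a large prime $\ell$, and then at a prime $\ell'$ of comparable size, gives
\[ f(t\tau + u) = f(t^{-1}\phi(\tau) + v), \qquad t = \ell'/\ell, \quad u,v \in [0,1]. \]
The triples $(t,u,v)$ accumulate, so we may differentiate with respect to them. The result is that $(c\tau+d)\phi(\tau)$ has constant derivative for some $(c,d) \neq (0,0)$, so $\phi$ is a M\"obius transformation. This is done in Section \ref{sec:local}.

The other steps are also short. In Section \ref{sec:fricke} we obtain convergence of $f$ by counting dimensions in the Lie algebra. In Section \ref{sec:hecke} we read off the one property of $f$ that we need from a symmetry of the denominator product, without equivariant Hecke operators or auxiliary trace functions. In Section \ref{sec:congruence} we obtain a congruence subgroup by factoring a matrix at two different primes. Apart from textbook facts on Lie algebras, complex analysis and modular curves, we use only the defining presentation of a Borcherds--Kac--Moody algebra and the following classical results.
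\begin{enumerate}
\item (Dirichlet) If $\gcd(a,c)=1$ and $c \neq 0$, then $\sum 1/\ell$, taken over primes $\ell \equiv a \pmod c$, diverges.
\item (Area theorem) If $q^{-1} + \sum_{n \geq 1} a_n q^n$ is holomorphic and injective on $0<|q|<1$, then $\sum n|a_n|^2 \leq 1$.
\item (Kronecker) An algebraic integer whose conjugates all have absolute value at most $1$ is zero or a root of unity.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{lem:free} and Proposition \ref{prop:denominator} come from \cite{J98}, \cite{JLW95} and \cite{C17}, and we include their proofs. The use of Faber polynomials goes back to \cite{N84}, and the passage from Hecke sums to power sums is in \cite{K94}. The symmetry in Section \ref{sec:hecke} is of the kind found for Borcherds products by Heim and Murase \cite{HM10}. The plan of studying local symmetries, and of settling the injective case by a coefficient bound and integrality, is that of \cite{CG97}. Making a matrix entry prime is a familiar device from the congruence subgroup problem. To our knowledge, the proofs of Proposition \ref{prop:convergence}, Theorem \ref{thm:mobius} and Theorem \ref{thm:dichotomy} are new.

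\section{Fricke Lie algebras} \label{sec:fricke}

We normalize the real simple roots of a Borcherds--Kac--Moody algebra to have norm $2$. Its positive subalgebra $\fn$ has one generator $e_i$ for each simple root $\alpha_i$, counted with multiplicity. The defining relations of $\fn$ are $(\ad e_i)^{1-(\alpha_i,\alpha_j)}e_j = 0$ when $\alpha_i$ is real and $j \neq i$, in which case $(\alpha_i,\alpha_j) \in \bZ_{\leq 0}$, and $[e_i,e_j]=0$ when $(\alpha_i,\alpha_j)=0$. See \cite[Section 2.1]{J98}. The next two definitions are from \cite{C17}.

\begin{defn}
A \emph{Fricke Lie algebra} is a rank $2$ Borcherds--Kac--Moody algebra $\fg$ with exactly one real simple root, no simple root of norm zero, finitely many simple roots of norm above any given bound, and a norm zero vector $\rho$ such that $(\rho,\alpha) = -(\alpha,\alpha)/2$ for all simple roots $\alpha$.
\end{defn}

Choose coordinates in which $\rho = (-1,0)$ and the real simple root is $(1,-1)$. The inner product of $(m,n)$ and $(m',n')$ is then $-mn'-m'n$. A simple root $(m,n)$ satisfies $n = mn \neq 0$, so $m=1$. If it is imaginary, then its inner product $1-n$ with $(1,-1)$ lies in $\bZ_{\leq 0}$, so $n$ is a positive integer. Thus $\fg$ is graded by $\bZ \times \bZ$, the space $\fg_{1,-1}$ is spanned by one generator $e$, and the other generators form bases of the finite dimensional spaces $\fg_{1,n}$, $n \geq 1$.

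\begin{defn}
An action of a group $H$ on $\fg$ by degree-preserving automorphisms is \emph{level $N$ q-compatible} if the isomorphism class of the $H$-module $\fg_{m,n}$, for $(m,n) \neq (0,0)$, is determined by $mn$ and the residues of $m$ and $n$ modulo $N$.
\end{defn}

Fix such an action and an element $h \in H$ of finite order $|h|$. Put $K = N|h|$, and let $\cP$ be the set of primes congruent to $1$ modulo $K$. Write $he = \zeta e$, and let $\tilde h$ be the automorphism that acts as $\zeta^{-m}h$ on $\fg_{m,n}$. It fixes $e$, and its order divides $|h|$. Define
\[ f(q) = \sum_n \Tr(\tilde h|\fg_{1,n})q^n = q^{-1} + \sum_{n \geq 1} a_n q^n, \]
and let $c_\lambda(m,n)$ be the multiplicity of $\lambda$ as an eigenvalue of $\tilde h$ on $\fg_{m,n}$. Here $\lambda$ ranges over the $|h|$-th roots of unity. For $\ell \in \cP$, the $H$-modules $\fg_{\ell m,n}$ and $\fg_{m,\ell n}$ are isomorphic and $\zeta^\ell = \zeta$. Hence
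\begin{equation} \label{eq:compatible}
\lambda^\ell = \lambda, \qquad c_\lambda(\ell m,n) = c_\lambda(m,\ell n) \qquad (\ell \in \cP,\ m \geq 1,\ n \in \bZ).
\end{equation}
This is the only consequence of q-compatibility that we use.

\begin{lem}[Jurisich] \label{lem:free}
We have $\fn = \bC e \oplus \fu$, where $\fu = \bigoplus_{m,n \geq 1} \fg_{m,n}$ is the free Lie algebra on a graded subspace $\cV = \bigoplus_{m,n \geq 1}\cV_{m,n}$, and $(\ad e)^{m-1}$ maps $\fg_{1,m+n-1}$ isomorphically onto $\cV_{m,n}$.
\end{lem}
\begin{proof}
No two imaginary simple roots are orthogonal, so the only relations of $\fn$ are $(\ad e)^n x = 0$, for $x$ a generator of degree $(1,n)$ with $n \geq 1$. Let $\ff$ be the free Lie algebra with generators $x_0,\dots,x_{n-1}$ for each such $x$. Let a one dimensional Lie algebra $\bC D$ act on $\ff$ by the derivation $x_j \mapsto x_{j+1}$, where $x_n = 0$. The assignments $e \mapsto D$, $x \mapsto x_0$ and $D \mapsto e$, $x_j \mapsto (\ad e)^j x$ define mutually inverse homomorphisms between $\fn$ and $\bC D \ltimes \ff$. Finally, $(\ad e)^j x$ has degree $(1+j,n-j)$.
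\end{proof}

\begin{prop} \label{prop:denominator}
We have the identity of formal series
\[ p\,(f(p) - f(q)) = \prod_{m \geq 1,\, n \in \bZ}\ \prod_\lambda (1-\lambda p^m q^n)^{c_\lambda(m,n)}. \]
\end{prop}
\begin{proof}
The enveloping algebra of $\fu$ is the tensor algebra of $\cV$. By the Poincar\'e--Birkhoff--Witt theorem, $\tilde h$ has the same graded trace on it as on the symmetric algebra of $\fu$. Since $\tilde h$ fixes $e$, its trace on $\cV_{m,n}$ is $a_{m+n-1}$. Taking reciprocals of the two graded traces gives
\[ 1 - \sum_{m,n \geq 1} a_{m+n-1}p^m q^n = \prod_{m,n \geq 1} \prod_\lambda (1-\lambda p^m q^n)^{c_\lambda(m,n)}. \]
Multiply by $1-pq^{-1}$, which is the factor belonging to $e$. The left side telescopes to $1 - pq^{-1} + \sum_{k \geq 1} a_k(p^{k+1} - pq^k) = p\,(f(p)-f(q))$.
\end{proof}

\begin{prop} \label{prop:convergence}
The series $f$ converges for $0<|q|<1$.
\end{prop}
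\begin{proof}
Put $r_n = \dim \fg_{1,n}$, so that $|a_n| \leq r_n$. Given $\ell \in \cP$ and $n \geq \ell$, write $n+1 = m + \ell k$ with $1 \leq m \leq \ell$ and $k \geq 1$. By Lemma \ref{lem:free} and \eqref{eq:compatible},
\[ r_n = \dim \cV_{m,\ell k} \leq \dim \fg_{m,\ell k} = \dim \fg_{\ell m,k}. \]
The last space lies in the part of the tensor algebra of $\cV$ of total degree $d = \ell m + k \leq \ell^2 + n/\ell$. Suppose that $A \geq 1$ and $r_j \leq A^j$ for $1 \leq j < d$. Then in total degree $s$, for $2 \leq s \leq d$, the space $\cV$ has dimension $(s-1)r_{s-1} \leq (2A)^s$. There are fewer than $2^d$ ways to write $d$ as an ordered sum of positive integers, so
\begin{equation} \label{eq:growth}
r_n \leq (4A)^{\ell^2 + n/\ell}.
\end{equation}
First fix $\ell \geq 4$ in $\cP$, and choose $A \geq 4$ with $r_n \leq A^n$ for $1 \leq n < 4\ell^2$. For $n \geq 4\ell^2$ we have $\ell^2 + n/\ell \leq n/2$, so \eqref{eq:growth} gives $r_n \leq A^n$ for all $n \geq 1$ by induction. Now \eqref{eq:growth} applies with this $A$ and every $\ell \in \cP$, so $\limsup r_n^{1/n} \leq (4A)^{1/\ell}$. Let $\ell \to \infty$.
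\end{proof}

From now on we also regard $f$ as a function $f(\tau)$ on $\fH$, with $q = e^{2\pi i\tau}$.

\section{Hecke correspondences} \label{sec:hecke}

For a prime $\ell$, let $\Delta_\ell$ consist of the maps $\tau \mapsto \ell\tau$ and $\tau \mapsto (\tau+b)/\ell$ for integers $0 \leq b < \ell$.

\begin{defn}
A holomorphic function $f = q^{-1} + \sum_{n \geq 1} a_nq^n$ on $\fH$ is \emph{Hecke-stable} if, for every $\ell \in \cP$, the equality $f(\sigma) = f(\tau)$ implies the equality of sets $f(\Delta_\ell\sigma) = f(\Delta_\ell\tau)$.
\end{defn}

\begin{prop} \label{prop:stable}
The function $f$ of Section \ref{sec:fricke} is Hecke-stable.
\end{prop}
\begin{proof}
Define polynomials $Q_m$ by $-\log\big(p\,(f(p)-X)\big) = \sum_{m \geq 1} Q_m(X)p^m$. The leading term of $Q_m$ is $X^m/m$. Put $E_\lambda(m,n) = \sum_{k \geq 1} (\lambda p^mq^n)^k/k$. By Proposition \ref{prop:denominator},
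\[ L := \sum_{m \geq 1} Q_m(f(q))\,p^m = \sum_{\lambda,m,n} c_\lambda(m,n) E_\lambda(m,n), \]
where each monomial receives finitely many contributions on the right.

Fix $\ell \in \cP$. Let $T_q$ act on series termwise by $q^n \mapsto q^{\ell n} + \ell q^{n/\ell}$, the second term being omitted when $\ell \nmid n$. On convergent $q$-series, this is the operator $F \mapsto \sum_{\alpha \in \Delta_\ell} F \circ \alpha$. Let $T_p$ be the same operator in the variable $p$. Since $\lambda^\ell = \lambda$, we have
\[ T_q E_\lambda(m,n) = E_\lambda(m,\ell n) + \begin{cases} \ell E_\lambda(m,n/\ell) & \text{if } \ell \mid n, \\ E_\lambda(\ell m,n) & \text{if } \ell \nmid n, \end{cases} \]
and likewise for $T_p$ with the roles of $m$ and $n$ exchanged. Collecting terms gives
\begin{align*}
T_qL &= \sum_{\lambda,m,n} \big(\ell\, c_\lambda(m,\ell n) + c'_\lambda(m,n)\big)E_\lambda(m,n), \\
T_pL &= \sum_{\lambda,m,n} \big(\ell\, c_\lambda(\ell m,n) + c'_\lambda(m,n)\big)E_\lambda(m,n).
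\end{align*}
Here $c'_\lambda(m,n)$ is $c_\lambda(m,n/\ell)$ if $\ell \mid n$, is $c_\lambda(m/\ell,n)$ if $\ell \mid m$, and is zero otherwise. By \eqref{eq:compatible}, the first two values agree when both are defined, and $T_qL = T_pL$. The coefficient of $p^m$ in this equality is
\[ \sum_{\alpha \in \Delta_\ell} Q_m(f(\alpha\tau)) = \ell\, Q_{\ell m}(f(\tau)) + Q_{m/\ell}(f(\tau)), \]
with the last term omitted when $\ell \nmid m$. The $Q_m$ and $1$ span $\bC[X]$, so $f(\tau)$ determines all power sums of the $\ell+1$ numbers $f(\alpha\tau)$. It therefore determines these numbers up to order.
\end{proof}

\section{Local symmetries} \label{sec:local}

In this section and the next, $f$ is any Hecke-stable function. It is bounded on each strip $y_1 \leq \im\tau \leq y_2$ with $y_1>0$, and it tends to infinity as $\im \tau \to \infty$. We need two more facts.
\begin{enumerate}
\item[(A)] If $f(\sigma) = f(\tau)$ and both imaginary parts are sufficiently large, then $\sigma - \tau \in \bZ$. This holds because $1/f$ is a local coordinate at $q=0$.
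\item[(B)] Let $\psi_1,\psi_2: U \to \fH$ be holomorphic maps on a connected open set, with $f \circ \psi_1 = f \circ \psi_2$. For each $\ell \in \cP$ and $\alpha \in \Delta_\ell$, there is $\beta \in \Delta_\ell$ with $f \circ \alpha \circ \psi_1 = f \circ \beta \circ \psi_2$. Indeed, the product over $\beta$ of the differences vanishes on $U$ by Hecke-stability, so one factor vanishes identically.
\end{enumerate}

\begin{defn}
A \emph{local symmetry} of $f$ is a holomorphic map $\phi: U \to \fH$, on a nonempty connected open set $U \subset \fH$, such that $f \circ \phi = f$. It is \emph{trivial} if it is translation by an integer. We write $\Gamma = \{g \in PSL_2(\bR) : f \circ g = f\}$.
\end{defn}

\begin{lem} \label{lem:one-prime}
Let $\phi$ be a nontrivial local symmetry. For each sufficiently large $\ell \in \cP$ there is an integer $b$ such that
\begin{equation} \label{eq:one-prime}
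f\left(\frac{\tau+b}{\ell}\right) = f(\ell\phi(\tau)) \qquad (\tau \in U).
\end{equation}
In particular, $f$ is unbounded on $0 < \im\tau < \epsilon$ for every $\epsilon > 0$.
\end{lem}
\begin{proof}
Choose $\tau_0 \in U$ with $\phi(\tau_0) - \tau_0 \notin \bZ$. Then $\ell\phi(\tau_0) - \ell\tau_0$ is an integer for at most one prime $\ell$, so (A) gives $f(\ell\phi(\tau_0)) \neq f(\ell\tau_0)$ for large $\ell$. The only possibility left by (B) is \eqref{eq:one-prime}. For the last claim, put $\tau = \tau_0$ in \eqref{eq:one-prime} and let $\ell \to \infty$.
\end{proof}

\begin{thm} \label{thm:mobius}
Every local symmetry of $f$ is the restriction of an element of $\Gamma$.
\end{thm}
\begin{proof}
We may assume that $\phi: U \to \fH$ is nontrivial. Since $\sum_{\ell \in \cP} 1/\ell$ diverges, there are infinitely many pairs $\ell, \ell' \in \cP$ with $\ell < \ell' < 2\ell$. For such a pair with $\ell$ large, apply (B) at $\ell'$ to \eqref{eq:one-prime}. This gives $\beta \in \Delta_{\ell'}$ with
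\[ f\left(\frac{\ell'(\tau+b)}{\ell}\right) = f\big(\beta(\ell\phi(\tau))\big) \qquad (\tau \in U). \]
At a fixed point $\tau_0 \in U$, the left side is bounded independently of the pair, while $f(\ell'\ell\phi(\tau_0)) \to \infty$. So for large $\ell$, the map $\beta$ has the form $z \mapsto (z+b')/\ell'$. By periodicity, we obtain
\begin{equation} \label{eq:two-primes}
f(t\tau + u) = f(t^{-1}\phi(\tau) + v) \qquad (\tau \in U)
\end{equation}
with $t = \ell'/\ell$ and some $u,v \in [0,1]$.

Distinct pairs give distinct values of $t$, so \eqref{eq:two-primes} has infinitely many solutions in $[1,2] \times [0,1]^2$. Choose solutions $x_k$ converging to a point $x = (t,u,v)$, with $x_k \neq x$, such that $(x_k - x)/|x_k - x|$ converges to a unit vector $(\dot t,\dot u,\dot v) \in \bR^3$. For fixed $\tau$, the difference of the two sides of \eqref{eq:two-primes} is a smooth function on $\bR_{>0} \times \bR^2$ that vanishes at every $x_k$. Hence it vanishes at $x$, and so does its derivative in the direction $(\dot t,\dot u,\dot v)$. Differentiating in this direction, and also with respect to $\tau$, we find
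\begin{align*}
(\dot t\tau + \dot u)\, f'(t\tau+u) &= (\dot v - t^{-2}\dot t\,\phi(\tau))\, f'(t^{-1}\phi(\tau)+v), \\
f'(t\tau+u) &= t^{-2}\phi'(\tau)\, f'(t^{-1}\phi(\tau)+v).
\end{align*}
Since $f$ is not constant, the common factor on the right is not identically zero. Substituting the second equation in the first and cancelling it gives
\[ \frac{d}{d\tau}\big((\dot t\tau + \dot u)\,\phi(\tau)\big) = t^2\dot v. \]
If $\dot t = \dot u = 0$, then $\dot v = 0$, which is impossible. Therefore
\[ \phi(\tau) = \frac{t^2\dot v\,\tau + \kappa}{\dot t\tau + \dot u} \]
for some $\kappa \in \bC$. As $\phi$ is not constant, it is a M\"obius transformation, which we now regard as defined on the whole sphere. Both $\phi(\infty)$ and $\phi^{-1}(\infty)$ lie in $\bR \cup \{\infty\}$.

It remains to show that $\phi(\fH) = \fH$. Since $\phi(\infty) \in \bR \cup \{\infty\}$, the set $W = \phi^{-1}(\fH)$ is an open Euclidean half-plane containing $U$. The identity $f \circ \phi = f$ extends to the convex set $W \cap \fH$. If $W \not\subset \fH$, then $W$ meets $\bR$, so it contains a real half-line, and hence a closed rectangle $[s,s+1] + i[0,\epsilon]$. The function $f \circ \phi$ is bounded on this rectangle. By periodicity $f$ is then bounded on $0<\im\tau<\epsilon$, contrary to Lemma \ref{lem:one-prime}. Thus $\phi^{-1}(\fH) \subset \fH$. The same argument for the local symmetry $\phi^{-1}$ on $\phi(U)$ gives $\phi(\fH) \subset \fH$. So $\phi \in PSL_2(\bR)$, and $f \circ \phi = f$ on $\fH$.
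\end{proof}

\begin{cor} \label{cor:fibers}
The group $\Gamma$ is discrete, the stabilizer of $\infty$ in $\Gamma$ consists of the integer translations, and $f$ induces an injection $\Gamma \backslash \fH \to \bC$.
\end{cor}
\begin{proof}
The subgroup $\Gamma$ is closed, and its orbits lie in the fibers of $f$, which are discrete. Its identity component is therefore trivial, so it is discrete. If $\tau \mapsto a\tau + b$ lies in $\Gamma$, then (A) gives $a=1$ and $b \in \bZ$.

Suppose two distinct points of $\Gamma \backslash \fH$ have the same image. They have disjoint neighborhoods, whose images overlap in a nonempty open set. This set contains a non-critical value of $f$. So there are $\Gamma$-inequivalent points $\sigma,\tau$ with $f(\sigma) = f(\tau)$ and $f'(\sigma) \neq 0$. Composing $f$ with its local inverse at $\sigma$ gives a local symmetry taking $\tau$ to $\sigma$. This contradicts Theorem \ref{thm:mobius}.
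\end{proof}

\section{Congruence groups} \label{sec:congruence}

\begin{defn}
A holomorphic function on $\fH$ is a \emph{Hauptmodul} if it induces an isomorphism from the compactification of $G \backslash \fH$ to $\bP^1(\bC)$, for some discrete group $G \subset PSL_2(\bR)$ containing the image of a principal congruence subgroup.
\end{defn}

The condition on $G$ is preserved under conjugation by rational matrices of positive determinant. To verify it for $\Gamma$, we first need a rationality statement.

\begin{lem} \label{lem:rational}
Suppose $g \in \Gamma$ does not fix $\infty$, and write $g(\tau) = v - C/(\tau-u)$ with $u,v \in \bR$ and $C>0$. Then $u$, $v$ and $C$ are rational.
\end{lem}
\begin{proof}
By Lemma \ref{lem:one-prime}, for each large $\ell \in \cP$ there is an integer $b$ such that $\Gamma$ contains
\[ \tau \mapsto \ell\, g(\ell\tau - b) = \ell v - \frac{C}{\tau - (u+b)/\ell}. \]
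Compose on both sides with integer translations, to reduce $\ell v$ and $(u+b)/\ell$ to $[0,1]$. The resulting elements lie in a compact subset of $PSL_2(\bR)$, so there are only finitely many of them. Hence $\ell v - \ell'v \in \bZ$ for some $\ell \neq \ell'$, and $v = g(\infty)$ is rational. Since $g$ was arbitrary, the orbit $\Gamma\infty$ lies in $\bQ \cup \{\infty\}$. This orbit contains $u = g^{-1}(\infty)$, hence $u+1$, hence $g(u+1) = v - C$.
\end{proof}

\begin{thm} \label{thm:dichotomy}
A Hecke-stable function is either a Hauptmodul, or injective as a function of $q$ on $0<|q|<1$.
\end{thm}
\begin{proof}
If $\Gamma$ fixes $\infty$, the second alternative holds by Corollary \ref{cor:fibers}. Otherwise, take $g$ as in Lemma \ref{lem:rational}, and choose a positive multiple $M$ of $K$ with $Mv, MC \in \bZ$. Put $s(\tau) = \tau + v$ and $\Gamma' = s^{-1}\Gamma s$. The stabilizer of $\infty$ in $\Gamma'$ is again the group of integer translations. Conjugating translation by $k \in \bZ$ with $s^{-1}g$ gives $\tau \mapsto \tau/(1 - k\tau/C)$, so $\Gamma'$ contains $\left(\begin{smallmatrix} 1 & 0 \\ c & 1 \end{smallmatrix}\right)$ for all $c \in M\bZ$. We will show that $\Gamma'$ contains the image of $\Gamma_1(M)$.

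For a prime $\ell \equiv 1 \pmod M$, let $B_\ell$ be the group of maps $\tau \mapsto \ell^j\tau + r$ with $j \in \bZ$ and $r \in \bZ[1/\ell]$. It is generated as a monoid by $\Delta_\ell$ and the integer translations. For $\alpha \in \Delta_\ell$ and $\gamma \in \Gamma$, fact (B) gives $\beta \in \Delta_\ell$ with $\alpha\gamma\beta^{-1} \in \Gamma$. It follows that $B_\ell\Gamma \subset \Gamma B_\ell$, so $\Gamma B_\ell$ is a group. Since $(\ell-1)v \in \bZ$, the map $s$ normalizes $B_\ell$, and so $\Gamma'B_\ell$ is also a group.

Let $\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \Gamma_1(M)$. If $c=0$, then $\gamma$ acts as an integer translation and lies in $\Gamma'$. If $c \neq 0$, there are infinitely many primes $\ell = a + kc$ with $k \in \bZ$, and all are congruent to $1$ modulo $M$. For each of them, setting $b' = b+kd$,
\[ \begin{pmatrix} 1 & k \\ 0 & 1 \end{pmatrix}\gamma = \begin{pmatrix} \ell & b' \\ c & d \end{pmatrix} = \begin{pmatrix} \ell & 0 \\ 0 & 1 \end{pmatrix} \begin{pmatrix} 1 & 0 \\ c & 1 \end{pmatrix} \begin{pmatrix} 1 & b'/\ell \\ 0 & 1/\ell \end{pmatrix}. \]
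The outer factors on the right act as elements of $B_\ell$, and the middle one lies in $\Gamma'$, so $\gamma \in \Gamma'B_\ell$. Take two such primes $\ell_1 \neq \ell_2$, and write $\gamma = \gamma_1\beta_1 = \gamma_2\beta_2$ with $\gamma_i \in \Gamma'$ and $\beta_i \in B_{\ell_i}$. Then $\beta_1\beta_2^{-1}$ lies in $\Gamma'$ and fixes $\infty$, so it is an integer translation. Hence $\beta_1 \in B_{\ell_1} \cap B_{\ell_2}$. This intersection consists of the integer translations, so $\gamma \in \Gamma'$.

Since $s$ is rational, the discrete group $\Gamma$ contains a principal congruence subgroup. So $\Gamma \backslash \fH$ is a compact Riemann surface with finitely many points removed. The function $f$ is injective on it by Corollary \ref{cor:fibers}, and therefore has no essential singularity at the missing points. It extends to a map of degree one to $\bP^1(\bC)$.
\end{proof}

\section{The genus zero property} \label{sec:main}

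We now return to Lie algebras and prove \cite[Theorem 5.6]{C17}. The series below is the one called $f_{1,0,1}$ there.

\begin{thm} \label{thm:main}
Suppose a group $H$ has a level $N$ q-compatible action on a Fricke Lie algebra $\fg$, and $h \in H$ has finite order. Then $\sum_n \Tr(h|\fg_{1,n})q^{n/N}$ converges on $\fH$. Either it is a Hauptmodul, or it equals $aq^{-1/N} + cq^{1/N}$ with $a$ a root of unity and $c$ zero or a root of unity.
\end{thm}
\begin{proof}
In the notation of Section \ref{sec:fricke}, the series is $\zeta f(\tau/N)$. It converges by Proposition \ref{prop:convergence}, and it is a Hauptmodul if $f$ is. By Proposition \ref{prop:stable} and Theorem \ref{thm:dichotomy}, we may assume that $f$ is injective on $0<|q|<1$.

The coefficients $a_n$ are algebraic integers in $F = \bQ(e^{2\pi i/|h|})$. An automorphism $\theta$ of $F$ raises the $|h|$-th roots of unity to some power $j$, so the conjugate series $f^\theta$ is the series attached to $h^j$. Thus $f^\theta$ is also either injective or a Hauptmodul.

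Suppose it is a Hauptmodul. Then it is algebraically dependent with the modular invariant $J$, as both are meromorphic on a compact modular curve. A dependence is a linear relation among the series $(f^\theta)^iJ^k$, whose coefficients lie in $F$, so it can be chosen over $F$. Since $J$ has rational coefficients, applying $\theta^{-1}$ gives a nonzero polynomial $R$ with $R(f,J) = 0$. Choose $\tau$ such that $R(X,J(\tau))$ is a nonzero polynomial in $X$. Then $f$ takes only finitely many values on the orbit $SL_2(\bZ)\tau$. This orbit is infinite modulo integer translations, which contradicts the injectivity of $f$.

So every $f^\theta$ is injective, and the area theorem gives $|\theta(a_n)| \leq n^{-1/2}$ for all $\theta$ and $n$. By Kronecker's theorem, each $a_n$ is zero or a root of unity, and for $n \geq 2$ it must be zero. The series is therefore $\zeta q^{-1/N} + \zeta a_1q^{1/N}$.
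\end{proof}

\begin{rem}
A holomorphic function $q^{-1} + \sum_{n \geq 1} a_nq^n$ that satisfies a modular equation of order $\ell$ for each $\ell \in \cP$ is Hecke-stable. So Sections \ref{sec:local} and \ref{sec:congruence} also reprove the genus zero conclusion of \cite{CG97} for holomorphic functions. From modular equations of all orders congruent to $1$ modulo $K$, Cummins and Gannon obtain finer information, such as invariance under some $\Gamma_0(M)$. This is not part of Theorem \ref{thm:main}, and we do not reprove it.
\end{rem}

\begin{thebibliography}{JLW95}

\bibitem[B92]{B92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem[C10]{C10} S. Carnahan, \emph{Generalized moonshine I: Genus-zero functions}, Algebra Number Theory \textbf{4} (2010), 649--679. arXiv:0812.3440.

\bibitem[C17]{C17} S. Carnahan, \emph{Fricke Lie algebras and the genus zero property in Moonshine}, arXiv:1701.07846.

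\bibitem[CN79]{CN79} J. Conway, S. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem[CS26]{CS26} E. Culf, A. Sebbar, \emph{Replication descent and $J$-finality of replicable functions}, arXiv:2609.08243.

\bibitem[Cu02]{Cu02} C. Cummins, \emph{Modular equations and discrete, genus-zero subgroups of $SL(2,\bR)$ containing $\Gamma(N)$}, Canad. Math. Bull. \textbf{45} (2002), 36--45.

\bibitem[CG97]{CG97} C. Cummins, T. Gannon, \emph{Modular equations and the genus zero property of moonshine functions}, Invent. Math. \textbf{129} (1997), 413--443.

\bibitem[G05]{G05} T. Gannon, \emph{The algebraic meaning of genus-zero}, arXiv:math/0512248.

\bibitem[HM10]{HM10} B. Heim, A. Murase, \emph{Symmetries for Siegel theta functions, Borcherds lifts and automorphic Green functions}, arXiv:1003.2248.

\bibitem[J98]{J98} E. Jurisich, \emph{Generalized Kac-Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra}, J. Pure Appl. Algebra \textbf{126} (1998), 233--266. arXiv:1311.3258.

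\bibitem[JLW95]{JLW95} E. Jurisich, J. Lepowsky, R. Wilson, \emph{Realizations of the Monster Lie algebra}, Selecta Math. (N.S.) \textbf{1} (1995), 129--161.

\bibitem[K94]{K94} D. Kozlov, \emph{On completely replicable functions and extremal poset theory}, Master's thesis, University of Lund, 1994.

\bibitem[K99]{K99} D. Kozlov, \emph{On functions satisfying modular equations for infinitely many primes}, Canad. J. Math. \textbf{51} (1999), 1020--1034.

\bibitem[N84]{N84} S. Norton, \emph{More on moonshine}, in Computational Group Theory, Academic Press, London, 1984, 185--193.

\bibitem[PR26]{PR26} F. Popov, L. Rastelli, \emph{Vertex operator algebras in Lean: a formal library and its companion book}, arXiv:2611.06616.

\end{thebibliography}

\end{document}
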